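\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,hyperref}
\calclayout
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ar}{\mathsf A}
\newcommand{\Ca}{\mathsf C}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Rigidity and non-rigidity of the ball]{Rigidity and non-rigidity of the ball for an exterior overdetermined problem with mean curvature Neumann data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider Morabito's exterior overdetermined problem in $\R^N$, $N\ge3$, at fixed volume and with curvature parameter $\Gamma$. For $\Gamma>0$, Niebel proved that the ball is the only solution if $\Gamma=N-2$, and the only star-shaped solution if $\Gamma>N-2$. We prove rigidity among all bounded domains on an interval to the left of $N-2$ and for all large $\Gamma$. In $\R^3$ the interval is $[\frac12,1]$, which reaches the first bifurcation value. For every $\Gamma>N-2$ we weaken star-shapedness, and for every real $\Gamma$ we exclude nearly spherical solutions other than balls. In contrast with the planar case, rigidity does not hold for all $\Gamma$: for each $N\ge9$ we construct solutions diffeomorphic to $\mathbb T^4\times B^{N-4}$ with $\Gamma$ arbitrarily close to $N-2-\frac4{N-5}$.
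\end{abstract}
\maketitle

\section{Introduction}

Let $N\ge3$ and $\Gamma\in\R$. We are interested in the bounded connected open sets $\Omega\subset\R^N$ of class $C^{1,1}$ and volume $|\Omega|=\omega_N:=|B_1|$ for which the problem
\begin{equation}\label{eq:problem}
\left\{\begin{aligned}
-\Delta u&=0&&\text{in }\R^N\setminus\overline\Omega,\\
u&=1&&\text{on }\Sigma:=\partial\Omega,\\
\partial_\nu u&=\Gamma\mathcal H+\Gamma-(N-2)&&\text{on }\Sigma,\\
u(x)&\to0&&\text{as }|x|\to\infty
\end{aligned}\right.
\end{equation}
is solved by some $u\in C^2(\R^N\setminus\overline\Omega)\cap C^1(\R^N\setminus\Omega)$. The unit normal $\nu$ points out of $\Omega$, and the mean curvature $\mathcal H$ is normalised to equal $-1$ on the unit sphere. We call such an $\Omega$ a \emph{solution}. Unit balls are solutions for every $\Gamma$, and the question is whether there are others. Solutions with $\Gamma\neq0$ are smooth \cite[Remark 1.1]{Ni}.

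\subsection{Normalisation}
Put
\[
n:=N-1,\qquad\theta:=\frac{\Gamma}{N-2},\qquad h:=-\mathcal H,\qquad H:=nh,\qquad q:=-\frac{\partial_\nu u}{N-2}.
\]
The Neumann condition then reads
\begin{equation}\label{eq:q}
q=\theta h+1-\theta\qquad\text{on }\Sigma.
\end{equation}
Let $E$ be the unbounded component of $\R^N\setminus\overline\Omega$, and extend $u$ by $1$ to $\Omega$. Then $u=1$ outside $E$, $q>0$ on $\partial E$, and $q=0$ on the rest of $\Sigma$. With $\mathrm d\sigma:=\mathrm dS/(N\omega_N)$, the normalised area and capacity are $\Ar:=\int_\Sigma\mathrm d\sigma$ and $\Ca:=\int_\Sigma q\dd\sigma$.

We use three classical facts. The first is the representation formula
\begin{equation}\label{eq:layer}
u(z)=\int_\Sigma q(x)|x-z|^{2-N}\dd\sigma(x),\qquad z\in\R^N.
\end{equation}
The second is the Poincar\'e--Faber--Szeg\H o inequality \cite{PS}:
\begin{equation}\label{eq:PFS}
\Ca\ge1,\quad\text{with equality only if $\Omega$ is a unit ball.}
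\end{equation}
The third consists of the divergence theorem and the identities of Minkowski and Pohozaev \cite[Lemmas 3.1 and 3.2]{Ni}: for $p:=(x-x_0)\cdot\nu$ with any $x_0\in\R^N$,
\begin{equation}\label{eq:ids}
\int_\Sigma p\dd\sigma=1,\qquad\int_\Sigma hp\dd\sigma=\Ar,\qquad\int_\Sigma q^2p\dd\sigma=\Ca.
\end{equation}

\subsection{Literature}
The problem is due to Morabito \cite{Mo}, and the fixed-volume form \eqref{eq:problem} to Niebel \cite{Ni}, whose paper is our starting point. There the ball is shown to be the only solution for $\Gamma<0$ and for $\Gamma=N-2$, and the only star-shaped solution for $\Gamma>N-2$. The case $\Gamma=0$ is Reichel's theorem \cite{Re}. Niebel also proved that the planar analogue is rigid for every $\Gamma$. We know of no earlier global result for $0<\Gamma<N-2$.

Several of our tools are borrowed. The subsolution in Lemma~\ref{lem:P} is known from work of Payne--Philippin \cite{PP}, Colding \cite{Co} and Agostiniani--Mazzieri \cite{AM}. Lemma~\ref{lem:CG} is due to Chodosh--Gianocca \cite{CG}, building on \cite{AM}; they also test a curvature equation with $|\nabla u|$, as we do in $\R^3$. Lemma~\ref{lem:diam} uses the vector field of the monotonicity formula with a volume term, as in \cite{RS}. Periodic tubes were bent into compact equilibria of the liquid drop model in \cite{DMZ}; the balancing mechanism in our construction is a different one.

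\subsection{Bifurcation analysis}
Without the volume constraint, non-spherical domains bifurcate from the ball \cite{Mo,DLM}. The linearised problem degenerates at
\[
\Gamma_\ell^{(N)}=\frac{(N-1)(N-2)}{\ell+N-1},\qquad\ell\ge2.
\]
Whether there are branches of fixed volume was left open in \cite[Section 1.3]{Ni}. There are none.

\begin{theorem}\label{thm:local}
For each $N\ge3$ there is $\delta>0$ with the following property. If $\Omega$ is a solution for some $\Gamma\in\R$ and $\Sigma=\{(1+f(y))y:y\in\Sp^n\}$ with $\|f\|_{C^{2,1/2}}\le\delta$, then $\Omega$ is a unit ball.
\end{theorem}

\subsection{Global rigidity of the unit ball, and its failure}
Our first global result makes no assumption on the shape of $\Omega$.

\begin{theorem}\label{thm:all}
Let $N\ge3$. There is $\delta_N>0$ such that every solution is a unit ball if
\[
N-2-\delta_N\le\Gamma\le N-2\qquad\text{or}\qquad\Gamma\ge\Gamma_N^*:=(N-2)\bigl(2\pi(N-1)\bigr)^{N-1}.
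\]
For $N=3$ the same holds if $\frac12\le\Gamma\le1$ or $\Gamma\ge17$.
\end{theorem}

Note that $\frac12=\Gamma_2^{(3)}$. Throughout the regime $\Gamma>N-2$, the condition $(x-x_0)\cdot\nu\ge0$ of \cite{Ni} can be relaxed.

\begin{theorem}\label{thm:outer}
Let $N\ge3$ and $\Gamma>N-2$. A solution $\Omega$ is a unit ball if, for some $x_0\in\R^N$,
\[
(x-x_0)\cdot\nu\ge-\frac{2\Gamma}{N-2}\ \text{ on }\Sigma\qquad\text{or}\qquad|(x-x_0)\cdot\nu|\le\frac{3\Gamma}{N-2}\ \text{ on }\Sigma.
\]
\end{theorem}

In particular, star-shaped solutions are balls for all $\Gamma\ge N-2-\delta_N$, and in $\R^3$ for all $\Gamma\ge\frac12$. In view of these theorems and of the planar case, one might expect rigidity for every $\Gamma$. This is false.

\begin{theorem}\label{thm:tori}
Let $N\ge9$. There are smooth solutions $\Omega_k$, diffeomorphic to $\mathbb T^4\times B^{N-4}$, whose parameters converge to
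\[
\frac{(N-1)(N-6)}{N-5}=N-2-\frac4{N-5}.
\]
\end{theorem}

\begin{remark}
For $N\ge9$ it follows that $\delta_N\le4/(N-5)$. So the value $N-2$ can be lowered in every dimension, but only by an amount that tends to zero as $N\to\infty$. Moreover, the limit in Theorem~\ref{thm:tori} exceeds $\Gamma_2^{(N)}$. Hence rigidity between the first bifurcation value and $N-2$, which holds in $\R^3$, fails for $N\ge9$.
\end{remark}

\begin{remark}
We have not been able to remove the hypothesis of Theorem~\ref{thm:outer} for $N-2<\Gamma<\Gamma_N^*$ (for $1<\Gamma<17$ if $N=3$). We also do not know whether non-spherical solutions exist for $3\le N\le8$. For $N\ge4$ the constant $\delta_N$ is not explicit.
\end{remark}

\section{Rigidity in the regime $\Gamma>N-2$}\label{sec:outer}

We prove Theorem~\ref{thm:outer} and the assertions of Theorem~\ref{thm:all} for large $\Gamma$. We begin with a gradient bound.

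\begin{lemma}\label{lem:P}
Let $v:=u^{-1/(N-2)}$, $P:=|\nabla v|^2$ and $M:=\max_\Sigma q$. Then
\begin{gather}
\dv(u^2\nabla P)=2v^{-2n}\bigl|D^2(\tfrac12v^2)-PI\bigr|^2\quad\text{in }E,\label{eq:obata}\\
\partial_\nu P=2nq^2(q-h)\quad\text{on }\partial E,\label{eq:dP}
\end{gather}
and $P\le M^2$ in $E$. If $\Omega$ is a solution, then $M\le1$ for $\theta>1$ and $M\ge1$ for $0<\theta<1$.
\end{lemma}

\begin{proof}
We have $v\Delta v=nP$. Hence $w:=v^2/2$ and $T:=D^2w-PI$ satisfy
\[
\Delta w=NP,\qquad w\nabla P=T\nabla w,\qquad\dv T=n\nabla P.
\]
It follows that $\dv(w^{-n}T\nabla w)=w^{-n}|T|^2$, which is \eqref{eq:obata}. On $\partial E$ we have $\partial_\nu v=q$ and $\partial_\nu^2v=\Delta v-Hq=nq(q-h)$, which gives \eqref{eq:dP}.

By \eqref{eq:obata}, $u(P-M^2)$ is subharmonic. It is nonpositive on $\partial E$ and vanishes at infinity, so $P\le M^2$. At a point where $q=M$ we therefore have $h\ge q$ by \eqref{eq:dP}. The last claim follows because \eqref{eq:q} can be written as
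\begin{equation}\label{eq:hq}
\theta(h-q)=(1-\theta)(q-1).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
By \eqref{eq:q} and \eqref{eq:ids}, $\int_\Sigma qp\dd\sigma=\theta\Ar+1-\theta$. Thus, for $s\in\R$,
\[
\int_\Sigma(1-q)(q-s)p\dd\sigma=(1+s)\theta(\Ar-1)-(\Ca-1).
\]
Since $\int_\Sigma(1-q)\dd\sigma=\Ar-\Ca$, we obtain the defect identity
\[
\int_\Sigma(1-q)\bigl[(1+s)\theta-(q-s)p\bigr]\dd\sigma+\bigl((1+s)\theta-1\bigr)(\Ca-1)=0.
\]
Lemma~\ref{lem:P} gives $0\le q\le1$. The square bracket is nonnegative for $s=1$ if $p\ge-2\theta$, and for $s=\frac12$ if $|p|\le3\theta$. In both cases $\Ca\le1$, and \eqref{eq:PFS} applies.
\end{proof}

For large $\Gamma$, the second hypothesis of Theorem~\ref{thm:outer} holds automatically, thanks to the following estimate.

\begin{lemma}\label{lem:diam}
Let $b:=\omega_N/\omega_n$, so that $b\le\frac43$. If $\theta>Nb$, every solution satisfies
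\[
\operatorname{diam}\Omega\le b\Bigl(\frac{\pi n(\theta-1)}{\theta-Nb}\Bigr)^n.
\]
\end{lemma}

\begin{proof}
Fix $z\in\Sigma$ and let $X:=(x-z)/|x-z|^n$. Then $\dv X=|x-z|^{-n}$ and
\begin{equation}\label{eq:divX}
\dv_\Sigma X=n\,\frac{((x-z)\cdot\nu)^2}{|x-z|^{n+2}}\ge0.
\end{equation}
Integrating over $\Sigma\setminus B_r(z)$ and letting $r\to0$ gives $\int_\Sigma hX\cdot\nu\dd S\ge\omega_n$. By \eqref{eq:layer}, $\int_\Sigma q|X|\dd S=N\omega_N$. Testing \eqref{eq:q} with $X\cdot\nu$ therefore yields
\begin{equation}\label{eq:thick}
\int_\Omega\frac{\mathrm dx}{|x-z|^n}\ge\omega_n\frac{\theta-Nb}{\theta-1}.
\end{equation}
Let $D:=\operatorname{diam}\Omega$. As $\Omega$ is connected, we may assume that its projection to the $x_1$-axis is $(0,D)$. Write the measure of the slice $\Omega\cap\{x_1=s\}$ as $\omega_nr(s)^n$. For each $t\in(0,D)$ there is $z\in\Sigma$ with $z_1=t$. By rearrangement in each slice, the left-hand side of \eqref{eq:thick} is then at most
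\[
\int_0^D\int_{|x'|<r(s)}\bigl(|x'|^2+(s-t)^2\bigr)^{-n/2}\dd x'\dd s.
\]
We integrate in $t$, using $\int_\R(a^2+t^2)^{-n/2}\dd t\le\pi a^{1-n}$ and $\int_0^Dr^n\dd s=b$. This gives
\[
D\,\frac{\theta-Nb}{\theta-1}\le\pi n\int_0^Dr\dd s\le\pi nD^{1-1/n}b^{1/n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all} for large $\Gamma$]
If $\theta\ge(2\pi n)^n$, then $\theta\ge2Nb$, and Lemma~\ref{lem:diam} gives $\operatorname{diam}\Omega\le\frac43(2\pi n)^n\le3\theta$. If $N=3$ and $\theta\ge17$, it gives $\operatorname{diam}\Omega\le\frac43(32\pi/13)^2<80$. By Jung's theorem, $\Omega$ then lies in a ball of radius $80\sqrt{3/8}<3\theta$. In both cases Theorem~\ref{thm:outer} applies.
\end{proof}

\section{Rigidity near the sphere}

The proof of Theorem~\ref{thm:local} uses the same vector field, now centred at an interior point. Angle brackets denote averages over $\Sp^n$, and constants depend only on $N$.

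\begin{proof}[Proof of Theorem~\ref{thm:local}]
After a translation, the barycentre of $\Omega$ is the origin and $\|f\|:=\|f\|_{C^{2,1/2}}=O(\delta)$. Suppose that $f\ne0$. The conditions on volume and barycentre give
\begin{equation}\label{eq:low}
\av f=-\bigl(\tfrac n2+O(\delta)\bigr)\av{f^2},\qquad\av{fy}=O(\av{f^2}).
\end{equation}
Hence $\av{|\nabla f|^2}\ge(2N-O(\delta))\av{f^2}>0$.

Write $r:=1+f$ and $c:=y\cdot\nu=r/\sqrt{r^2+|\nabla f|^2}$, so that $\mathrm dS=r^nc^{-1}\dd y$. We test \eqref{eq:q} with $x\cdot\nu/|x|^n$, using \eqref{eq:divX}, and we evaluate \eqref{eq:layer} at the origin. This yields
\[
\av{qr}=\theta\av c+(1-\theta)\av r,\qquad\av{qr/c}=1.
\]
Subtracting the first identity from the second, we find
\[
(1-\theta)\bigl(\av{1-c}+\av f\bigr)=\av{(1-c)(1-qr/c)}.
\]
Now $1-c=(\frac12+O(\delta))|\nabla f|^2$ and $q=1+O(\delta)$. The right-hand side is thus $O(\delta)\av{|\nabla f|^2}$, whereas $\av{1-c}+\av f\ge\frac15\av{|\nabla f|^2}$ for small $\delta$. We conclude that $|1-\theta|=O(\delta)$.

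By \eqref{eq:q}, $h-q=(1-\theta)(h-1)$, which is $O(\delta\|f\|)$ in $C^{0,1/2}$. The linearisations of $h$ and $q$ multiply spherical harmonics of degree $\ell$ by $(\ell-1)(\ell+n)/n$ and $\ell-1$, respectively. Their difference is a second-order elliptic operator with multiplier $\ell(\ell-1)/n$. Its kernel is controlled by \eqref{eq:low}, so Schauder estimates give $\|f\|\le C\delta\|f\|$. This is a contradiction for small $\delta$.
\end{proof}

\section{Rigidity in the regime $\Gamma<N-2$}

Here we complete the proof of Theorem~\ref{thm:all}. The endpoint $\Gamma=N-2$ is covered by \cite{Ni}. In $\R^3$ the key input is the following estimate from \cite[Section 2]{CG}, whose proof we recall.

\begin{lemma}\label{lem:CG}
If $N=3$, then $W:=\int_\Sigma q^2\dd\sigma$ satisfies $W\ge1$ and $\int_\Sigma qh\dd\sigma\ge2W-1$.
\end{lemma}

\begin{proof}
For regular values $t\in(0,1]$, let $w(t):=\int_{\{u=t\}}|\nabla u|^2$ and $Y(t):=\int_{\{u=t\}}H|\nabla u|$, where $\{u=1\}$ means $\partial E$. Let $A$ and $K$ be the second fundamental form and the Gauss curvature of the level sets. We have $\nabla|\nabla u|\cdot\nabla u=H|\nabla u|^2$, so $w$ extends to a locally absolutely continuous function with $w'=Y$.

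The measure $\Delta|\nabla u|$ is nonnegative, and by Bochner's formula it dominates $|A|^2|\nabla u|$ on $\{\nabla u\neq0\}$. The field $Z_\lambda:=\nabla|\nabla u|-\lambda u^{-1}|\nabla u|\nabla u$ has flux $Y-\lambda w/t$ through $\{u=t\}$, and this is $O(t)$ as $t\to0$. From $|A|^2=H^2-2K\ge H^2/2$ we get
\[
\dv Z_2\ge0,\qquad\dv Z_4\ge-2K|\nabla u|.
\]
The first inequality gives $w'\ge2w/t$. As $w/t^2\to4\pi$ for $t\to0$, we obtain $w(1)\ge4\pi$.

Since $\Omega$ is connected, the maximum principle shows that $\{u>t\}$ and $\{u<t\}$ are connected. Hence so is each regular level set, and $\int_{\{u=t\}}K\le4\pi$. The second inequality and the coarea formula now give $Y(1)-4w(1)\ge-8\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all} for $N=3$ and $\frac12\le\Gamma<1$]
Testing \eqref{eq:q} with $q$ gives $W\ge\theta(2W-1)+(1-\theta)\Ca$. Therefore
\[
(1-\theta)(\Ca-1)\le(1-2\theta)(W-1)\le0,
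\]
and $\Omega$ is a ball by \eqref{eq:PFS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}: existence of $\delta_N$]
Suppose that $\Omega_k$ are non-spherical solutions with $\theta_k\uparrow1$, and set $\eps_k:=(1-\theta_k)/\theta_k$. By Lemma~\ref{lem:P}, $M_k\ge1$. We dilate $\Omega_k$ by the factor $M_k$ and keep the notation. By \eqref{eq:hq},
\begin{equation}\label{eq:pinch}
\max q_k=1,\qquad-\eps_k\le h_k-q_k\le\eps_kq_k,\qquad|\Omega_k|=M_k^N\omega_N\ge\omega_N.
\end{equation}
Moreover, $v_k$ is $1$-Lipschitz on $\R^N$.

We first find a point away from the boundary at which $P_k$ is almost $1$. The function $Z:=P_k+5\eps_k(u_k^{-1}-1)$ satisfies $\dv(u_k^2\nabla Z)\ge0$ in $E_k$. By \eqref{eq:dP} and \eqref{eq:pinch},
\[
\partial_\nu Z\ge\eps_kq_k\bigl(5(N-2)-2n\bigr)>0\quad\text{on }\partial E_k.
\]
Its maximum over $\overline{E_k}\cap\{u_k\ge\frac12\}$ is therefore attained at a point where $u_k=\frac12$. At this point $P_k\ge1-5\eps_k$, and we translate it to the origin.

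Along a subsequence, $v_k\to v$ locally uniformly. The convergence is smooth on the component $U\ni0$ of $\{v>1\}$, because $u_k$ is harmonic on compact subsets of $U$ for large $k$. In the limit, $P\le1$ and $P(0)=1$. The strong maximum principle and \eqref{eq:obata} give $P=1$ and $D^2(v^2/2)=I$ in $U$. After another translation, $v=|x|$ in $U$. Since $v=1$ on $\partial U$, it follows that $U=\{|x|>1\}$.

Fix $r>1$. For large $k$, $\overline{\Omega_k}$ does not meet $\partial B_r$. It does meet $B_r$: otherwise $u_k$ would be harmonic there, and so at most $r^{2-N}+o(1)$ on $\partial B_1$, where it tends to $1$. By connectedness, $\Omega_k\subset B_{r_k}$ for some $r_k\to1$. Together with \eqref{eq:pinch}, this gives $M_k\to1$ and $|\Omega_k\mathbin\triangle B_1|\to0$. Minkowski's identity and the monotonicity of capacity yield
\[
\Ar_k\le r_k\int_{\Sigma_k}|h_k|\dd\sigma\le r_k\bigl((1+\eps_k)r_k^{N-2}+\eps_k\Ar_k\bigr).
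\]
Thus $\Ar_k\to1$, and $\Sigma_k$ converges as a varifold to the unit sphere with multiplicity one.

The mean curvatures are uniformly bounded. By Allard's theorem \cite{Al}, $\Sigma_k$ is therefore eventually a radial graph $1+f_k$ with $f_k\to0$ in $C^{1,3/4}$. Then $q_k$ is bounded in $C^{0,3/4}$, and so is $h_k$ by \eqref{eq:hq}. Schauder estimates bound $f_k$ in $C^{2,3/4}$, whence $f_k\to0$ in $C^{2,1/2}$. Undoing the dilation, we contradict Theorem~\ref{thm:local}.
\end{proof}

\section{Failure of rigidity for $N\ge9$}

We now prove Theorem~\ref{thm:tori}. Let
\[
m:=N-4,\qquad\mu:=m-1\ge4,\qquad\beta_0:=\frac{\mu-1}\mu.
\]
The straight tube $B_1\times\R^4\subset\R^m\times\R^4$ has potential $|\xi|^{1-\mu}$ and satisfies $|\nabla u|=\beta_0H$. This equation is invariant under dilations, which will allow us to adjust the volume. We bend the tube along a flat torus of radius $L\gg1$. Bending creates an error of order $1/L$ in the translation mode. We cancel it by the cubic interaction of small corrugations of amplitude $L^{-1/3}$.

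\subsection{The straight tube}
Let $f(y,s)$, with $(y,s)\in\Sp^\mu\times\R^4$, be small and periodic in $s$. Consider the tube $\{|\xi|<1+f(\xi/|\xi|,s)\}$ and the periodic harmonic function $u$ outside it that equals $1$ on the boundary and vanishes as $|\xi|\to\infty$. Let $G:=|\nabla u|$ on the boundary. Both $G$ and $H$ depend smoothly on $f$ and on the periods, as maps from $C^{2,1/2}$ to $C^{0,1/2}$.

Let $\Lambda$ be the positive exterior Dirichlet-to-Neumann operator of the round tube, and $\Delta=\Delta_y+\Delta_s$. Write $u=|\xi|^{1-\mu}+(\mu-1)(u_1+u_2+\dots)$. On $\{|\xi|=1\}$ we then have $u_1=f$, $u_2=f\Lambda f-\frac\mu2f^2$ and $\partial_r^2u_1=\mu\Lambda f-\Delta f$. Up to cubic terms, it follows that
\begin{equation}\label{eq:exp}
\begin{aligned}
\frac G{\mu-1}&=1+(\Lambda-\mu)f+\tfrac{\mu(\mu+1)}2f^2-\mu f\Lambda f+f\Delta f+\Lambda\bigl(f\Lambda f-\tfrac\mu2f^2\bigr)+\tfrac12|\nabla f|^2,\\
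H&=\mu-(\Delta+\mu)f+\mu f^2+2f\Delta_yf-\tfrac\mu2|\nabla f|^2+|\nabla_yf|^2.
\end{aligned}
\end{equation}

A \emph{mode of type $(j,k)$} is a function $Y(y)e^{i\mathbf k\cdot s}$, where $Y$ is a spherical harmonic of degree $j$ and $|\mathbf k|=k$. On it, $\Lambda$ acts as $\Lambda_j(k)=R_{l+j}(k)-j$. Here $l:=(\mu-1)/2$ and $R_a(k):=kK_{a+1}(k)/K_a(k)$, with $K_a$ the modified Bessel function. The linearisation of $(G-\beta H)/(\mu-1)$ has the multiplier
\[
\sigma_j^\beta(k)=\Lambda_j(k)-\mu-\frac\beta{\mu-1}\bigl(k^2+j(j+\mu-1)-\mu\bigr).
\]
We write $\sigma_j:=\sigma_j^{\beta_0}$.

\begin{lemma}\label{lem:roots}
For $j\ge2$ we have $\sigma_j<0$. For $j=0,1$, the function $\sigma_j$ vanishes at $0$ and has exactly one positive zero $k_j$, which is simple. We have $k_1<k_0<2k_1$. The numbers $t_j:=k_j^2/\mu$ satisfy $t_0>2$ and $0<t_1<1$, and
\begin{equation}\label{eq:values}
\begin{aligned}
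\Lambda_0(k_0)&=\mu-1+t_0,&\Lambda_0(k_1)&=\mu,\\
\Lambda_1(k_0)&=\mu+\frac{\mu t_0}{\mu-1+t_0},&\Lambda_1(k_1)&=\mu+t_1.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We use the recurrence $R_a=2a+k^2/R_{a-1}$ and the Dirichlet principle
\[
R_a(k)-a=\min_{w(1)=1}\int_1^\infty\bigl(w'^2+(k^2+a^2r^{-2})w^2\bigr)r\dd r.
\]
For $a>0$, the function $R_a$ increases from $2a$ to $\infty$ with positive derivative. Moreover, $R_a\ge R_{a-1}+1$ for $a\ge\frac12$, strictly if $a>\frac12$. The recurrence gives
\[
\sigma_j(k)=-\frac{j(j-1)}\mu+k^2\Bigl(\frac1{R_{l+j-1}(k)}-\frac1\mu\Bigr).
\]
This proves the claims on the zeros, with $R_{l-1}(k_0)=R_l(k_1)=\mu$, and it also gives \eqref{eq:values}. From $R_l(k_0)>\mu+1$ we get $t_0>2$.

Next, $k_0^2=3R_{l-2}(k_0)\le3(\mu-1)$ and $k_1^2=R_{l-1}(k_1)\le\mu-1$. In particular, $t_1<1$ and $k_1<k_0$. Finally, $R_{l-2}(k_1)\le k_1^2-1$, so
\[
k_1^2\ge\mu-3+\frac{k_1^2}{k_1^2-1}\ge\mu-2+\frac1{\mu-2}>\frac34(\mu-1)\ge\frac{k_0^2}4.\qedhere
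\]
\end{proof}

Let $\mathcal Q$ and $H_2$ be the quadratic parts of $G/(\mu-1)-H/\mu$ and of $H$. Take a mode of degree $j\in\{0,1\}$ and wave vector $\mathbf k'$, and a mode of degree $0$ and wave vector $\mathbf k''$. Put $k:=|\mathbf k'+\mathbf k''|$. By \eqref{eq:exp}, their cross terms in $\mathcal Q$ and $H_2$ equal their product multiplied by
\begin{align*}
\mathsf Q&=(\Lambda_j(k)-\mu)\bigl(\Lambda_j(|\mathbf k'|)+\Lambda_0(|\mathbf k''|)-\mu\bigr)-k^2+(1-j)(\mu-2),\\
\mathsf H&=\mu\,(2-2j+\mathbf k'\cdot\mathbf k''),
\end{align*}
respectively. We need the following cases, which we evaluate by \eqref{eq:values}:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\text{types}&\mathsf Q&\mathsf H&\sigma_j(k)\\\hline
(0,k_0),(0,k_0)\to(0,k_0)&Q:=2t_0(t_0-2)&\mu(2-\frac12\mu t_0)&0\\
(0,k_0),(0,k_0)\to(0,k_1)&\mu-2-\mu t_1&\mu(2+\frac12\mu t_1-\mu t_0)&1-t_1\\
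(1,k_1),(0,k_0)\to(1,k_0)&\frac{\mu t_0t_1}{\mu-1+t_0}&-\frac12\mu^2t_1&\frac{t_0(1-t_0)}{\mu-1+t_0}
\end{array}
\end{equation}
Note that $Q>0$.

\subsection{Symmetries}
Let
\[
e_0:=\tfrac12(1,1,1,1),\qquad e_1:=\tfrac12(1,1,-1,-1),\qquad e_2:=\tfrac12(1,-1,1,-1).
\]
Put $e:=(e_0,0)\in\R^m$ and $y_e:=y\cdot e$. Given $\kappa=(\kappa_0,\kappa_1,\kappa_2)$ with positive entries, set $\phi_i:=\kappa_i\,e_i\cdot s$. We call a function of $(y,\phi)\in\Sp^\mu\times(\R/2\pi\mathbb Z)^3$ \emph{symmetric} if it is invariant under
\begin{itemize}
\item $\phi\mapsto-\phi$ and the shifts of $\phi$ by $(\pi,\pi,0)$ and $(0,\pi,\pi)$;
\item the group $O(m-4)$ acting on $(y_5,\dots,y_m)$;
\item the Klein four-group, which permutes $(y_1,\dots,y_4)$ and $(s_1,\dots,s_4)$ simultaneously, and so fixes $\phi_0$ and changes the signs of $\phi_1,\phi_2$ in all possible ways.
\end{itemize}
The frequencies of a symmetric function are integer triples whose entries have equal parity. Take
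\[
\kappa^0:=\tfrac12\Bigl(k_1,\sqrt{3k_0^2-k_1^2},\,k_0\Bigr),\qquad\text{so that }|\kappa^0|=k_0.
\]
Since $k_1<k_0<2k_1$, the only nonzero frequencies of wave number at most $k_0$ are $(\pm1,\pm1,\pm1)$ and $(0,0,\pm2)$, of wave number $k_0$, and $(\pm2,0,0)$, of wave number $k_1$.

Let $\mathcal L$ be the operator with multiplier $\sigma_j$ for $\kappa=\kappa^0$. It is elliptic and formally self-adjoint. By Lemma~\ref{lem:roots}, its kernel among symmetric functions is spanned by $1$, $y_e$ and
\[
\psi_1:=4\cos\phi_0\cos\phi_1\cos\phi_2,\qquad\psi_2:=\cos2\phi_2,\qquad\psi_3:=y_e\cos2\phi_0.
\]
Let $\mathcal X$ be the space of symmetric $C^{2,1/2}$ functions orthogonal to this kernel. From now on, $\av\cdot$ denotes the average in $(y,\phi)$.

\subsection{Bending the tube}
For $|\xi|\le L/2$ we use the coordinates
\[
x=\bigl((L+\xi_1)e^{is_1/L},\dots,(L+\xi_4)e^{is_4/L},\xi_5,\dots,\xi_m\bigr)\in\mathbb C^4\times\R^{m-4}=\R^N.
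\]
If $L\kappa/2\in\mathbb Z^3$, the angles $\phi_i$ are well defined. A small symmetric $f$ then determines a domain $\Omega:=\{|\xi|<1+f\}$ diffeomorphic to $\mathbb T^4\times B^m$. The symmetries above are induced by isometries of $\R^N$. Hence the mean curvature of $\Omega$ and the boundary gradient of its capacitary potential are symmetric functions of $(y,\phi)$.

\begin{lemma}\label{lem:bend}
These two functions differ from those of the straight tube by $O(1/L)$ in $C^{0,1/2}$, uniformly for $f$ small in $C^{2,1/2}$ and $\kappa$ near $\kappa^0$.
\end{lemma}

\begin{proof}
The Euclidean metric is $\mathrm d\xi^2+\sum_{i\le4}(1+\xi_i/L)^2\dd s_i^2$, which gives the claim for $H$. Let $u$ and $u_\infty$ be the potentials of the bent and the straight tube. Comparison and Schauder estimates give $|D^iu_\infty|\le C|\xi|^{2-m-i}$ for $i\le2$. Put $\tilde u:=\chi(|\xi|/L)u_\infty$, where the cut-off $\chi$ equals $1$ on $[0,\frac14]$ and is supported in $[0,\frac12)$. Then $|\Delta\tilde u|\le CL^{-1}|\xi|^{1-m}$ outside $\Omega$, and $\Delta\tilde u=O(1/L)$ in $C^{0,1/2}$ for $|\xi|\le2$.

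By the maximum principle, $|u-\tilde u|$ is bounded by the Newtonian potential of $|\Delta\tilde u|$ restricted to $\R^N\setminus\Omega$. Integrating in $s$ first, we obtain for $|\xi|\le2$
\[
|u-\tilde u|\le\frac CL\int_{|\xi'|\ge1/2}|\xi-\xi'|^{2-m}|\xi'|^{1-m}\dd\xi'\le\frac{C'}L,
\]
because $m>3$. Boundary Schauder estimates finish the proof.
\end{proof}

From here on, $G$ and $H$ refer to the bent tube. Given a constant $G_0$ near $\mu-1$, we set
\[
\rho:=\Bigl(\frac{\omega_N}{|\Omega|}\Bigr)^{1/N},\qquad\beta:=\frac{G_0-(N-2)\rho}{\mu-n\rho},\qquad\widehat G:=G_0+\beta(H-\mu).
\]
Then $\widehat G=\beta H+c$ with $c=\rho(N-2-n\beta)$. Therefore
\begin{equation}\label{eq:goal}
\text{if $\mathcal F:=G-\widehat G$ vanishes, then $\rho\Omega$ is a solution with $\Gamma=n\beta$.}
\end{equation}

The component of $\mathcal F$ along $y_e$ will be detected by the Pohozaev identity $\int_\Sigma G^2p=(N-2)\int_\Sigma G$, where $p=x\cdot\nu=2L\,\nu\cdot e+\xi\cdot\nu$. Define
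\[
\mathcal T:=\frac1{|\Sigma|}\int_\Sigma\mathcal F\bigl[(G+\widehat G)p-(N-2)\bigr]\dd S=\frac1{|\Sigma|}\int_\Sigma\bigl[(N-2)\widehat G-\widehat G^2p\bigr]\dd S.
\]
We expand $\widehat G^2=\beta^2(H-\mu)^2+2G_0\widehat G-G_0^2$ and use Minkowski's identity to get
\begin{equation}\label{eq:T}
\mathcal T=\frac{N-2}{|\Sigma|}\int_\Sigma\widehat G\dd S-2G_0\beta n+(G_0^2-2G_0c)\frac{N|\Omega|}{|\Sigma|}-\frac{\beta^2}{|\Sigma|}\int_\Sigma(H-\mu)^2p\dd S.
\end{equation}

\subsection{The limit system}
For small $\eps>0$, put
\[
\rho_\eps:=\Bigl(\frac{\omega_N\eps^{12}}{(2\pi)^4\omega_m}\Bigr)^{1/N},\qquad\beta_\eps:=\frac{\mu-1-(N-2)\rho_\eps}{\mu-n\rho_\eps}.
\]
Then $\rho_\eps\to0$ and $\beta_\eps\to\beta_0$. For $j=0,1$, let $k_j^\eps\to k_j$ be the zero of $\sigma_j^{\beta_\eps}$ near $k_j$. Define $\kappa^\eps\to\kappa^0$ by
\[
2\kappa_0^\eps=k_1^\eps,\qquad2\kappa_2^\eps=|\kappa^\eps|=k_0^\eps+\eps.
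\]
Choose $\mathbf p\in\mathbb Z^3$ with $2\eps^3\mathbf p=\kappa^\eps+O(\eps^3)$. Our unknown is $\zeta=(w,\lambda,a_1,a_2,a_3,d)\in\mathcal X\times\R^5$. It determines
\begin{gather*}
f_1:=a_1\psi_1+a_2\psi_2+a_3\psi_3,\qquad f:=\eps f_1+\eps^2w,\\
G_0:=(\mu-1)(1+\eps^2\lambda),\qquad L:=\frac{\eps^{-3}}{1+\eps d},\qquad\kappa:=\frac{2\mathbf p}L.
\end{gather*}
Let $\Pi$ be the orthogonal projection that removes the component along $y_e$, and set
\[
\mathcal G_\eps(\zeta):=\Bigl(\frac{\Pi\mathcal F}{(\mu-1)\eps^2},\ \mathcal T\Bigr).
\]
This map takes values in the product of $\R$ with the space of symmetric $C^{0,1/2}$ functions orthogonal to $y_e$.

\begin{proposition}\label{prop:limit}
As $\eps\to0$, the maps $\mathcal G_\eps$ converge uniformly on bounded sets to a polynomial map $\mathcal G_0$. This map has a zero $\zeta_0$ at which its derivative is invertible.
\end{proposition}

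\begin{proof}
\emph{Convergence.} We have $\rho=\rho_\eps(1+O(\eps))$, so $\beta=\beta_\eps+o(\eps)$. Also, $\kappa=(1+\eps d)\kappa^\eps+O(\eps^3)$. By \eqref{eq:exp} and Lemma~\ref{lem:bend}, the first component of $\mathcal G_\eps$ tends to the image under $\Pi$ of
\begin{equation}\label{eq:lim1}
\mathcal Lw+\mathcal Q(f_1)-\lambda+\sigma_0'(k_0)(1+k_0d)(a_1\psi_1+a_2\psi_2)+\sigma_1'(k_1)k_1d\,a_3\psi_3.
\end{equation}
Since $|\Omega|/|\Sigma|\to1/m$ and $N=\mu+5$, the first three terms of \eqref{eq:T} tend to
\[
(\mu-1)\Bigl(\mu+3-\frac{2(\mu-1)(\mu+4)}\mu+\frac{(\mu-1)(\mu+5)}{\mu+1}\Bigr)=\frac{8(\mu-1)}{\mu m}.
\]
For the last term we use
\begin{align*}
H-\mu&=\eps\eta_1+\eps^2\eta_2+O(\eps^3),\qquad\eta_1:=-(\Delta+\mu)f_1,\quad\eta_2:=-(\Delta+\mu)w+H_2(f_1),\\
\nu\cdot e\dd S&=\bigl(y_e+\eps(\mu f_1y_e-\nabla_yf_1\cdot\nabla_yy_e)+O(\eps^2)\bigr)\dd y\dd s.
\end{align*}
For every $\kappa$, the function $\eta_1$ is a combination of $\psi_1,\psi_2,\psi_3$, so $\av{\eta_1^2y_e}=0$. As $L\eps^3\to1$, it follows that
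\begin{equation}\label{eq:lim2}
\mathcal T\to\frac{8(\mu-1)}{\mu m}-2\beta_0^2\mathcal S,\qquad\mathcal S:=2\av{\eta_1\eta_2y_e}+\av{\eta_1^2(\mu f_1y_e-\nabla_yf_1\cdot\nabla_yy_e)},
\end{equation}
where $\eta_1,\eta_2$ are now evaluated at $\kappa^0$.

\emph{Reduction.} The components of \eqref{eq:lim1} off the kernel and along $1$ determine $w$ and $\lambda$ as functions of $a_1,a_2,a_3$, through an invertible linear operator. For the remaining components, note that
\[
\psi_1^2=2(1+\cos2\phi_0)(1+\cos2\phi_1)(1+\cos2\phi_2).
\]
Moreover, $\psi_1\psi_2$ and $\psi_1\psi_3$ contain the terms $\frac12\psi_1$ and $\frac12y_e\psi_1$, respectively. Inspection of the frequencies shows that only $\psi_1\psi_2$ and $\psi_1^2$ contribute to the directions $\psi_1,\psi_2,\psi_3$. By the first row of \eqref{eq:table}, the corresponding equations are
\begin{equation}\label{eq:red}
\begin{aligned}
\sigma_0'(k_0)(1+k_0d)a_1+\tfrac12Qa_1a_2&=0,\\
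\sigma_0'(k_0)(1+k_0d)a_2+Qa_1^2&=0,\\
\sigma_1'(k_1)k_1d\,a_3&=0.
\end{aligned}
\end{equation}

We next evaluate $\mathcal S$ at the function $w$ just determined. We have
\[
\eta_1=\mu(t_0-1)(a_1\psi_1+a_2\psi_2)+\mu t_1a_3\psi_3.
\]
The only components of $\eta_2$ that pair with $\eta_1y_e$ are those along $\cos2\phi_0$ and $y_e\psi_1$. By the second and third rows of \eqref{eq:table}, the coefficients of $w$ along these two functions are
\[
-\frac{\mu-2-\mu t_1}{1-t_1}\,a_1^2\qquad\text{and}\qquad\frac{\mu t_1}{2(t_0-1)}\,a_1a_3.
\]
On them, $-(\Delta+\mu)$ acts as $\mu(t_1-1)$ and $\mu t_0$. Adding the contributions of $H_2$, we find that the coefficients of $\eta_2$ are
\[
\mu^2\Bigl(1-t_0-\frac{t_1}2\Bigr)a_1^2\qquad\text{and}\qquad\frac{\mu^2t_1(t_0+1)}{4(t_0-1)}\,a_1a_3.
\]
Since $\av{y_e^2}=1/m$ and $\av{\psi_1^2}=2$, we obtain
\[
2\av{\eta_1\eta_2y_e}=\frac{\mu^3t_1}m\Bigl(2-\frac{t_1}2\Bigr)a_1^2a_3.
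\]
In the second term of $\mathcal S$ we have $\mu\psi_3y_e-\nabla_y\psi_3\cdot\nabla_yy_e=(my_e^2-1)\cos2\phi_0$, which contributes nothing. What remains is
\[
2\mu^3(t_0-1)t_1a_3\,\av{y_e^2\cos2\phi_0\,(a_1\psi_1+a_2\psi_2)^2}=\frac{2\mu^3t_1(t_0-1)}m\,a_1^2a_3.
\]
By \eqref{eq:lim2}, the fourth reduced equation is therefore
\begin{equation}\label{eq:bal}
\beta_0^2\mu^3t_1(4t_0-t_1)\,a_1^2a_3=\frac{8(\mu-1)}\mu.
\end{equation}
The coefficient on the left is positive by Lemma~\ref{lem:roots}.

\emph{Solution.} The system \eqref{eq:red} is solved by
\[
d=0,\qquad a_2=-\frac{2\sigma_0'(k_0)}Q,\qquad a_1=\frac{\sqrt2\,|\sigma_0'(k_0)|}Q>0,
\]
and \eqref{eq:bal} then determines $a_3>0$. Consider the linearised system at this point. The third equation of \eqref{eq:red} forces the variation of $d$ to vanish. The first two have determinant $-Q^2a_1^2\neq0$ with respect to $(a_1,a_2)$. Finally, \eqref{eq:bal} forces the variation of $a_3$ to vanish. Hence the reduced Jacobian is invertible, and so is $D\mathcal G_0(\zeta_0)$.
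\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
By Proposition~\ref{prop:limit}, there is a closed ball about $\zeta_0$ that is mapped into itself by
\[
\zeta\mapsto\zeta-D\mathcal G_0(\zeta_0)^{-1}\mathcal G_\eps(\zeta)
\]
for all small $\eps$. In the topology of $C^{2,1/4}\times\R^5$, this ball is compact and convex and the map is continuous. Schauder's fixed point theorem thus provides a zero of $\mathcal G_\eps$.

At this zero, $\mathcal F=\tau y_e$ for some $\tau\in\R$, and $\mathcal T=0$. The definition of $\mathcal T$ gives
\[
0=\tau L\Bigl(\frac{4(\mu-1)}m+o(1)\Bigr).
\]
So $\tau=0$ for small $\eps$. By \eqref{eq:goal}, $\rho\Omega$ is a solution, and hence smooth. It is diffeomorphic to $\mathbb T^4\times B^{N-4}$, and its parameter $\Gamma=n\beta$ tends to $n\beta_0=(N-1)(N-6)/(N-5)$ as $\eps\to0$.
\end{proof}

\end{document}
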